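\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Lstar}{L_T^\star}
\newcommand{\Rstar}{R^\star}
\newcommand{\Vhat}{\widehat V}
\newcommand{\Fhat}{\widehat F}
\newcommand{\Otil}{\widetilde O}
\newcommand{\avg}[2]{\langle #1 \rangle_{#2}}
\DeclareMathOperator*{\argmin}{arg\,min}

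\title{\bf A loss-weighted similarity measure for exploration\\
with applications to oracle-efficient first-order regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider contextual bandits with i.i.d.\ data, $K$ actions, and an arbitrary class of $N$ policies that is accessible only through a cost-sensitive minimization oracle. In 2017, Agarwal, Krishnamurthy, Langford, Luo and Schapire asked for an oracle-efficient algorithm whose regret scales as the $2/3$ power of the loss $L^\star$ of the best policy, rather than as a power of the horizon. We give an algorithm with regret $\Otil(\sqrt{K L^\star \log N} + K \log N)$. It needs neither realizability nor knowledge of $L^\star$, and its leading term is optimal up to logarithmic factors. With undirected side observations, an independence number replaces $K$. The method controls a measure of coverage, analogous to the similarity measure of Pathak, Ma and Wainwright for covariate shift, after weighting the contexts by the loss of a fallback rule.
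\end{abstract}

\section{Introduction}

In a contextual bandit problem, a learner repeatedly sees a context, picks an action, and observes the loss of that action alone. Its goal is to do nearly as well as the best member of a class of policies. Such classes are usually far too large to enumerate, so one looks for algorithms that touch the class only through a routine for supervised learning. A second wish is that easy problems be solved quickly. If some policy is rarely wrong, then the learner should rarely be wrong as well. Regret bounds that express this are called \emph{first-order}, or small-loss, bounds.

In this paper, we show that the two requirements can be met together, with no model for the losses. The difficulty lies in exploration. A policy can be evaluated only from data in which its actions appear, and the usual way to guarantee this is to give every action some minimal probability. Doing so incurs losses that have nothing to do with the quality of the best policy.

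More formally, let $(x_t,\ell_t)$, $t = 1, 2, \dots$, be i.i.d.\ pairs, each consisting of a context and a vector of losses in $[0,1]$ for $K$ actions. Let $\Pi$ be a class of $N$ maps from contexts to actions. A learner that plays $a_1,\dots,a_T$ has regret
\begin{equation}
\label{eq:regret}
\Reg_T := \sum_{t=1}^T \ell_t(a_t) - \Lstar,
\qquad \text{where} \quad
\Lstar := \min_{\pi \in \Pi} \sum_{t=1}^T \ell_t(\pi(x_t)).
\end{equation}
It is \emph{oracle-efficient} if it runs in time polynomial in $(T, K, \log N)$, given a routine that minimizes a sum of costs over $\Pi$. Regret of order $\sqrt{KT\log N}$ can be achieved in this way~\cite{Dud11,Aga14}. Agarwal et al.~\cite{Aga17} posed two open problems on replacing $T$ by $\Lstar$. The first asks for regret $\Otil(\sqrt{K \Lstar \log N})$ by any algorithm, and it was solved by Allen-Zhu, Bubeck and Li~\cite{ABL18}. The second asks for an oracle-efficient algorithm with regret $\Otil\big((\Lstar)^{2/3}\,\mathrm{poly}(K,\log(N/\delta))\big)$, where $\delta$ is the failure probability. We solve the second problem, and do so at the rate requested in the first.

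\subsection{Our contributions and related work}

\paragraph{Our contributions.}
We describe our method in the language of the work of Pathak, Ma and Wainwright~\cite{PMW22} on regression under covariate shift. They measure the mismatch between a source distribution $P$ and a target distribution $Q$ by the integral $\int P(\ball(z,h))^{-1} \ud Q(z)$, where $\ball(z,h)$ is a ball of radius $h$. Their estimator returns a default value wherever the ball contains no data, and the integral bounds the price of doing so. When $P = Q$, the integral is at most a covering number.

We let the source be the law $P(\cdot \mid x)$ of the exploratory action, and the target be a policy $\pi$. The ball $\ball_x(a)$ is the set of actions that reveal the loss of $a$ in context $x$. For a finite measure $\nu$ on contexts, the similarity is then
\begin{equation}
\label{eq:similarity}
\rho_\nu(P,\pi) := \int \frac{1}{P\big(\ball_x(\pi(x)) \mid x\big)} \ud \nu(x).
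\end{equation}
Wherever the source covers $\pi$ poorly, we default to a fallback rule. The price of defaulting is the loss of that rule. We therefore take $\nu$ to be the context distribution \emph{weighted by the loss of the fallback rule}. The total mass of $\nu$ is small when the fallback rule is good, and this is the origin of the first-order behavior. Our results are as follows.
\begin{enumerate}[label={\upshape(\roman*)}]
\item We give an oracle-efficient algorithm that, with probability $1-\delta$, has regret
\[
\Otil\Big(\sqrt{K \Lstar \log(N/\delta)} + K\log(N/\delta)\Big).
\]
It knows neither $T$ nor $\Lstar$, and the distribution of $(x_t,\ell_t)$ is arbitrary. A standard lower bound shows that the leading term is optimal up to logarithmic factors.
\item The computation is first-order too. Over all $T$ rounds, the algorithm makes only $\Otil\big(K + \sqrt{K\Lstar/\log(N/\delta)}\big)$ oracle calls.
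\item Both statements hold for undirected, context-dependent feedback graphs, with $K$ replaced by a bound on the independence number.
\end{enumerate}

\paragraph{Related work.}
Exponential weights attain regret $O(\sqrt{KT\log N})$, in time linear in $N$~\cite{Auer02}. For i.i.d.\ data, Dud\'ik et al.~\cite{Dud11} obtained this rate with an oracle, up to logarithms, and Agarwal et al.~\cite{Aga14} reduced the number of calls to $\Otil(\sqrt{KT/\log N})$. Both papers constrain the quantity~\eqref{eq:similarity} with $\nu$ unweighted, and their bounds do not improve when $\Lstar$ is small. Some distributional assumption is needed, because against a fully adversarial sequence an oracle does not allow running time polylogarithmic in $N$~\cite{HK16}.

The first-order algorithm of~\cite{ABL18} keeps a weight for every policy. Lykouris, Sridharan and Tardos~\cite{LST18} obtained an oracle-efficient bound in which part of the dependence on $T$ is replaced by $\Lstar$, and they record a purely first-order bound as open. The closest positive result is due to Foster and Krishnamurthy~\cite{FK21}. They obtain the optimal first-order rate by a reduction to online regression with the logarithmic loss. Their result allows adversarial contexts, but it assumes that the conditional mean loss belongs to a known class, and it uses a regression oracle for that class. To our knowledge, no purely first-order bound was known for a general policy class with a minimization oracle and no such assumption.

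Feedback graphs were introduced by Mannor and Shamir~\cite{MS11}; see also~\cite{Alon17}. First-order bounds for them were studied in~\cite{LST18,LLZ20}, and near-optimal bounds were recently given by Zhang et al.~\cite{ZZLM26}. For multi-armed bandits, Zhang~\cite{Zha26} attains the minimax first-order rate. What we claim as new is that the rate can be achieved for an agnostic policy class with oracle access alone.

Several of our ingredients have precedents. Declining to play poorly observed actions goes back to Allenberg et al.~\cite{All06} and is central in~\cite{LST18,ABL18}. Reverting to a baseline where data are scarce is used in safe policy improvement~\cite{Lar19}. Greedy policy covers appear in~\cite{Aga14,Aga20}, and weighting examples by the errors of the current predictor is the principle of boosting~\cite{FS97}. Our loss estimates are a form of logarithmic smoothing~\cite{Sak24}, which is related to implicit exploration~\cite{Koc14}.

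\subsection{Notation}

We write $[k] = \{1,\dots,k\}$ and $z_+ = \max\{z,0\}$. The symbol $\log$ denotes the natural logarithm, and $\Otil$ hides powers of $\log T$. A \emph{rule} $\sigma$ assigns to each context $x$ a distribution $\sigma(\cdot\mid x)$ on actions; policies are deterministic rules. The risk of a rule is $R(\sigma) := \E \sum_a \sigma(a \mid x)\ell(a)$, and $\Rstar := \min_{\pi\in\Pi} R(\pi)$. All functions of the context are taken to be measurable.

Section~\ref{sec:main} describes the model and the algorithm, and states the upper bound (Theorem~\ref{thm:upper}) and the lower bound (Theorem~\ref{thm:lower}). Section~\ref{sec:properties} explains how the similarity measure is controlled and why it must be weighted. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:discussion} lists some remaining questions.

\section{How small losses affect oracle-efficient exploration}
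\label{sec:main}

\subsection{Observation model and assumptions}

Let $\cX$ be the context space and $\cA$ a set of $K \geq 2$ actions. The class $\Pi$ consists of $N \geq 2$ maps from $\cX$ to $\cA$. We make one assumption each on the data, the feedback, and the access to $\Pi$.

\begin{assumption}[Data]
\label{as:data}
The pairs $(x_t,\ell_t) \in \cX\times[0,1]^{\cA}$ are independent copies of a pair $(x,\ell)$ with unknown distribution. The learner sees $x_t$ before it chooses $a_t$.
\end{assumption}

\begin{assumption}[Feedback]
\label{as:feedback}
For each context $x$, the learner knows sets $\ball_x(a) \subseteq \cA$ such that $a \in \ball_x(a)$, and $a' \in \ball_x(a)$ if and only if $a \in \ball_x(a')$. In round $t$ it observes $\ell_t(a)$ for all $a \in \ball_{x_t}(a_t)$. It also knows a number $\alpha \in [1,K]$ such that, for every $x$, a set of actions none of which lies in the ball of another has at most $\alpha$ elements.
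\end{assumption}

\noindent The choice $\alpha = K$ is always valid. Bandit feedback is the case $\ball_x(a) = \{a\}$.

\begin{assumption}[Oracle]
\label{as:oracle}
Given contexts $x_1',\dots,x_m'$ and cost vectors $v_1,\dots,v_m \in \R^{\cA}$, an oracle returns a policy in $\argmin_{\pi\in\Pi}\sum_{i=1}^m v_i(\pi(x_i'))$.
\end{assumption}

\noindent As usual, evaluating a returned policy at a context counts as one operation.

\subsection{Achievable performance via masked policies}

The algorithm maintains a fallback rule $\sigma$. A \emph{mask} is a function $M \colon \cX\times\cA\to[0,1]$. Given a mask and a policy $\pi$, the \emph{masked policy} $\pi^M$ proposes the action $\pi(x)$ and accepts it with probability $M(x,\pi(x))$. If the proposal is rejected, it draws an action from $\sigma(\cdot\mid x)$.

Time is divided into epochs $J = 1,2,\dots$, each of which produces a new fallback rule. The first fallback rule is arbitrary. Fix a confidence level $\delta\in(0,1)$.

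\begin{algo}[Epoch $J$, with fallback rule $\sigma$]
\label{alg:epoch}
Set $n = 2^J$ and $d = \log(16J^3N/\delta)$.
\begin{enumerate}[label=\arabic*.]
\item \emph{Survey.} Play $\sigma$ for $n$ rounds. Let $x_1',\dots,x_n'$ be the contexts, $w_1,\dots,w_n$ the incurred losses, and $W = \sum_i w_i$. For a function $f$ on $\cX\times\cA$, write
\[
\avg{f}{\pi} := \frac1n\sum_{i=1}^n w_i\, f\big(x_i',\pi(x_i')\big).
\]
Set $k = 1+\big\lfloor\sqrt{\alpha J W/d}\,\big\rfloor$, $M_1\equiv 1$ and $\Vhat_1\equiv 0$.
\item For each stage $j = 1,\dots,J$, do the following.
\begin{enumerate}[label=(\alph*)]
\item \emph{Design.} Let $c_{j,1}\equiv 0$. For $s=1,\dots,k$, set
\begin{align}
\pi_{j,s} &\in \argmin_{\pi\in\Pi}\Big\{2^{j-1-J}\,\Vhat_j(\pi) - \Big\langle \frac{M_j}{1+c_{j,s}}\Big\rangle_{\pi}\Big\}, \label{eq:greedy}\\
c_{j,s+1}(x,a) &= c_{j,s}(x,a) + M_j\big(x,\pi_{j,s}(x)\big)\,\one\{\pi_{j,s}(x)\in\ball_x(a)\}. \label{eq:count}
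\end{align}
Write $c_j := c_{j,k+1}$.
\item \emph{Explore.} For $2^j$ rounds, draw a fresh $s$ uniformly from $[k]$ and play $\pi_{j,s}^{M_j}$. If the proposal is accepted in round $t$, set
\begin{equation}
\label{eq:xi}
\xi_t(a) = \log\Big(1+\frac{M_j(x_t,a)\,\ell_t(a)}{c_j(x_t,a)}\Big) \qquad \text{for } a\in\ball_{x_t}(a_t).
\end{equation}
In all other cases set $\xi_t(a)=0$.
\item \emph{Update.} With the sum running over the rounds of step (b), set
\begin{equation}
\label{eq:update}
M_{j+1} = M_j\,\frac{c_j}{1+c_j}, \qquad
\Vhat_{j+1}(\pi) = \frac{k}{2^j}\sum_t \xi_t(\pi(x_t)) + 2\,\avg{1-M_{j+1}}{\pi}.
\end{equation}
\end{enumerate}
\item \emph{Output.} Find $\widehat\pi\in\argmin_{\pi\in\Pi}\Vhat_{J+1}(\pi)$. The next fallback rule is $\widehat\pi^{M_{J+1}}$.
\end{enumerate}
\end{algo}

Each minimization is a single oracle call on at most $2n$ examples. The masks and counts are stored through the lists of policies $\pi_{j,s}$, and they can be evaluated at a context with $O(K)$ operations per stored policy. Since $k\leq 1+\sqrt{\alpha J n}$, the running time over $T$ rounds is polynomial in $K$ and $T$.

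\begin{theorem}
\label{thm:upper}
Suppose that Assumptions~\ref{as:data}--\ref{as:oracle} hold. For $T\geq2$, define
\[
\Lambda := \log_2 T \qquad\text{and}\qquad H := \alpha\,\Lambda^3\log(16\Lambda^3N/\delta).
\]
There is a universal constant $C$ such that, with probability at least $1-\delta$, the algorithm has regret
\begin{equation}
\label{eq:main}
\Reg_T \leq C\Big(\sqrt{H\Lstar}+H\Lambda\Big),
\end{equation}
and makes at most $C\big(\sqrt{H\Lstar}+H\Lambda\big)/\log(N/\delta)$ oracle calls in the first $T$ rounds.
\end{theorem}

\noindent The proof is in Section~\ref{sec:proof-upper}. It rests on the following guarantee for a single epoch, proved in Section~\ref{sec:proof-epoch}.

\begin{proposition}
\label{prop:epoch}
Conditionally on the past, the following hold in epoch $J$ with probability at least $1-\delta/(4J^2)$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The survey loss satisfies $W\leq 2nR(\sigma)+d$.
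\item The rule played in stage $j$ has risk at most $\Rstar+16Jkd/n+12kd/2^j$.
\item The output has risk at most $\Rstar+18Jkd/n$.
\end{enumerate}
\end{proposition}

The list length $k$ governs a trade-off, much as a bandwidth does in regression. A longer list covers more policies, so that defaulting costs only about $\alpha R(\sigma)/k$. On the other hand, a longer list spreads the observations more thinly, giving an estimation error of about $kd/n$. Balancing the two yields an excess risk of order $\sqrt{\alpha R(\sigma)d/n}$, up to powers of $J$. Iterating over epochs replaces $R(\sigma)$ by $\Rstar$.

\subsection{Consequences for bandit and ball feedback}

Taking $\alpha=K$ in Theorem~\ref{thm:upper} gives the result announced in the introduction.

\begin{corollary}
\label{cor:bandit}
Under bandit feedback, there is an oracle-efficient algorithm that, with probability at least $1-\delta$, satisfies
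\[
\Reg_T = \Otil\Big(\sqrt{K\Lstar\log(N/\delta)}+K\log(N/\delta)\Big)
\]
and makes $\Otil\big(K+\sqrt{K\Lstar/\log(N/\delta)}\big)$ oracle calls.
\end{corollary}

Since $\sqrt z\leq 1+z^{2/3}$, this answers the second question of~\cite{Aga17}. When $\Lstar$ is of order $T$, both the regret and the number of calls agree with~\cite{Aga14} up to logarithmic factors and the additive terms. When $\Lstar=0$, both depend only polylogarithmically on $T$.

\begin{example}[Metric side observations]
Suppose that $\cA$ is a finite metric space, and that playing an action reveals the losses of all actions within distance $h$. Two actions in the same ball of radius $h/2$ reveal each other. We may therefore take $\alpha$ to be the covering number of $\cA$ at radius $h/2$, and the bound~\eqref{eq:main} then has no dependence on $K$.
\end{example}

\subsection{Nearly matching lower bounds}

No algorithm, efficient or not, can improve the leading term of Corollary~\ref{cor:bandit} by more than logarithmic factors. The next statement is a routine variant of the bounds in~\cite{Auer02,Aga12}. We prove it in Section~\ref{sec:proof-lower} for completeness.

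\begin{theorem}
\label{thm:lower}
Let $N\geq K\geq 2$ and $m=\lfloor\log N/\log K\rfloor$, and suppose that $Km\leq L\leq T$. There is a class of at most $N$ policies with the following property. For every algorithm with bandit feedback, there is a distribution with $T\Rstar\leq L$ under which
\[
\E[\Reg_T]\geq\tfrac1{32}\sqrt{KmL}.
\]
\end{theorem}

\section{Properties of the similarity measure}
\label{sec:properties}

We first locate the measure~\eqref{eq:similarity} inside the algorithm. Let $P_j(a\mid x)$ be the probability that action $a$ is proposed and accepted in stage $j$, so that $c_j(x,a)=kP_j(\ball_x(a)\mid x)$. Let $\widehat\nu$ put mass $w_i/n$ on $x_i'$; it is an empirical version of the context distribution weighted by the loss of $\sigma$. By~\eqref{eq:update}, the weighted mass that stage $j$ diverts from $\pi$ to the fallback rule is
\begin{equation}
\label{eq:g}
g_j(\pi):=\avg{M_j-M_{j+1}}{\pi}
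=\int\frac{M_j(x,\pi(x))}{1+kP_j\big(\ball_x(\pi(x))\mid x\big)}\ud\widehat\nu(x).
\end{equation}
This is a regularized form of $\rho_{\widehat\nu}(P_j,\pi)/k$, and it is the quantity that the design step keeps small.

\subsection{Controlling the similarity via independence numbers}

When the source and target coincide, the similarity is bounded by the size of the action space, as measured by $\alpha$. The same is true, up to a logarithm, when each target point is compared with the points that preceded it.

\begin{proposition}
\label{prop:cover}
Fix a context $x$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item Every finite measure $P$ on $\cA$ satisfies $\sum_{a:P(a)>0}P(a)/P(\ball_x(a))\leq\alpha$.
\item Let $a_1,\dots,a_k\in\cA$ and $m_1,\dots,m_k\in[0,1]$, and put $c_s=\sum_{r<s}m_r\one\{a_r\in\ball_x(a_s)\}$. Then for every $U\geq1$,
\[
\sum_{s=1}^k\frac{m_s}{1+c_s}\leq 2\alpha\log U+\frac kU .
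\]
\end{enumerate}
\end{proposition}

\noindent Part (a) is the graph counterpart of the covering number bound in~\cite[Proposition 1]{PMW22}, and is well known in the study of feedback graphs~\cite{MS11,Alon17}. Both parts are proved in Section~\ref{sec:proof-cover}.

Part (b) concerns only the policies on the list. The greedy step~\eqref{eq:greedy} converts it into a bound for every policy in $\Pi$, with a slack for policies that look bad.

\begin{lemma}
\label{lem:design}
In every stage $j$, and for every $\pi\in\Pi$,
\begin{equation}
\label{eq:design}
g_j(\pi)+2^{j-1-J}\,\frac1k\sum_{s=1}^k\Vhat_j(\pi_{j,s})\leq 2^{j-1-J}\,\Vhat_j(\pi)+\frac{4kd}n .
\end{equation}
\end{lemma}

\noindent This inequality is deterministic; its proof is in Section~\ref{sec:proof-design}.

\subsection{Comparison to the unweighted measure}

With singleton balls and $\nu$ equal to the context distribution, $\rho_\nu(P,\pi)$ is the variance bound used in~\cite{Dud11,Aga14}. Keeping it small requires exploring every context on which a plausible policy deviates, including contexts on which there is nothing to gain. The following simple example shows the cost of doing so. Related obstacles are discussed in~\cite{Aga17}.

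\begin{example}[Separation between masked and unmasked policies]
Let $N\geq4$ be even, let $x$ be uniform on $[N]$, and let $\cA=\{1,2\}$ with bandit feedback. Policy $\pi_i$ plays action $2$ when $x=i$, and action $1$ otherwise. The losses are $\ell(1)=0$ and $\ell(2)=\one\{x\neq i^\star\}$, where $i^\star$ is uniform on $[N]$. Thus $\Lstar=0$.

Consider any algorithm that selects a policy $\pi_{I_t}$ before seeing $x_t$, and then follows it. Couple its run with a reference run in which $\ell(2)\equiv1$. The two runs agree until a round with $x_t=I_t=i^\star$. The reference run is independent of $i^\star$, so such a round occurs by time $T=N^2/4$ with probability at most $T/N^2=1/4$. Hence $I_t\neq i^\star$ with probability at least $1-1/4-1/N\geq1/2$ in each round, and the expected regret is at least $T/(2N)=\sqrt T/4$.

By contrast, if the fallback rule always plays action $1$, then the weighted measure $\nu$ is zero, and masking action $2$ costs nothing. Corollary~\ref{cor:bandit} with $\delta=1/T$ gives expected regret polylogarithmic in $T$, whatever the first fallback rule is.
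\end{example}

\section{Proofs}
\label{sec:proofs}

We use repeatedly an elementary deviation bound, stated as Lemma~\ref{lem:elementary} in the appendix.

\subsection{Proof of Theorem~\ref{thm:upper}}
\label{sec:proof-upper}

Let the algorithm run forever, and attach the subscript $J$ to the quantities of epoch $J$. Since $\sum_J 1/(4J^2)<1/2$, the conclusions of Proposition~\ref{prop:epoch} hold in all epochs with probability at least $1-\delta/2$. We work on this event.

Epoch $J$ lasts $3\cdot2^J-2\geq2^{J+1}$ rounds. Hence every epoch that starts by time $T$ has $J\leq\Lambda$. All sums over $J$ below run over $1\leq J\leq\Lambda$. Define
\[
z:=T\Rstar,\qquad G_J:=Jk_Jd_J,\qquad r_J:=2^J\big(R(\sigma_J)-\Rstar\big)_+ .
\]

\paragraph{Bounding the sum of the $G_J$.}
We have $r_1\leq2$, and Proposition~\ref{prop:epoch}(c) gives $r_{J+1}\leq36G_J$. Therefore
\begin{equation}
\label{eq:sum-r}
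\sum_J r_J\leq2+36\sum_JG_J .
\end{equation}
Proposition~\ref{prop:epoch}(a) gives $W_J\leq2^{J+1}\Rstar+2r_J+d_J$. Using the definition of $k_J$ and the bound $\alpha J^3d_J\leq H$, we find
\[
G_J\leq H+\sqrt{HW_J}
\leq 2H+\sqrt{2^{J+1}H\Rstar}+\sqrt{2Hr_J}
\leq 38H+\sqrt{2^{J+1}H\Rstar}+\frac{r_J}{72}.
\]
Now sum over $J$, note that $\sum_J2^{(J+1)/2}\leq5\sqrt T$, and substitute~\eqref{eq:sum-r}. After rearranging, this yields
\begin{equation}
\label{eq:sum-G}
\sum_JG_J\leq77H\Lambda+10\sqrt{Hz}.
\end{equation}

\paragraph{Bounding the cumulative risk.}
Let $\varsigma_t$ be the rule played in round $t$. The survey of epoch $J$ contributes at most $r_J$ to $\sum_t(R(\varsigma_t)-\Rstar)_+$. By Proposition~\ref{prop:epoch}(b), the stages of that epoch contribute at most
\[
\sum_{j=1}^J2^j\Big(\frac{16G_J}{2^J}+\frac{12k_Jd_J}{2^j}\Big)\leq44G_J .
\]
Combining this with~\eqref{eq:sum-r} and~\eqref{eq:sum-G}, we obtain
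\begin{equation}
\label{eq:pseudo}
\sum_{t=1}^TR(\varsigma_t)\leq z+\mathcal E,\qquad\text{where}\quad \mathcal E:=2+80\big(77H\Lambda+10\sqrt{Hz}\big).
\end{equation}

\paragraph{Passing to realized losses.}
Set $u=\log(4N/\delta)\leq H$ and $\eta=\min\{1,\sqrt{u/z}\}$, with $\eta=1$ if $z=0$. Then $\eta z\leq\sqrt{uz}$ and $u/\eta\leq u+\sqrt{uz}$. Apply Lemma~\ref{lem:elementary}(a) to the learner's losses, and Lemma~\ref{lem:elementary}(b) to the losses of each policy. Outside a further event of probability $(N+1)e^{-u}\leq\delta/2$, we have
\begin{align*}
\sum_{t=1}^T\ell_t(a_t)&\leq(1+\eta)(z+\mathcal E)+u/\eta\leq z+2\mathcal E+2\sqrt{uz}+u,\\
\Lstar&\geq(1-\eta/2)z-u/\eta\geq z-\tfrac32\sqrt{uz}-u .
\end{align*}
Subtracting gives $\Reg_T\leq2\mathcal E+\frac72\sqrt{uz}+2u$. The second line also implies $z\leq2\Lstar+5u$. Together these prove~\eqref{eq:main}.

Finally, epoch $J$ makes $Jk_J+1\leq2G_J/\log(N/\delta)$ oracle calls. The bound on the number of calls follows from~\eqref{eq:sum-G} and $z\leq2\Lstar+5u$. \qed

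\subsection{Proof of Proposition~\ref{prop:epoch}}
\label{sec:proof-epoch}

We condition on the past, so that $\sigma$ is fixed. Introduce the shorthand
\[
\tau:=\frac{kd}n,\qquad \Delta_j:=\frac{kd}{2^j}\quad(0\leq j\leq J).
\]
Thus $\Delta_J=\tau$, and the coefficient in~\eqref{eq:design} is $2^{j-1-J}=\tau/\Delta_{j-1}$. For $1\leq j\leq J+1$, define
\[
F_j(\pi):=\E\big[M_j(x,\pi(x))\,\ell(\pi(x))\big],\qquad
V_j(\pi):=F_j(\pi)+2\,\avg{1-M_j}{\pi},
\]
where the expectation is over a fresh pair $(x,\ell)$. Here $F_j(\pi)$ is the loss from accepted proposals, and the second term of $V_j(\pi)$ is a charge for rejected ones. We write $\Fhat_{j+1}(\pi)$ for the first term of $\Vhat_{j+1}(\pi)$ in~\eqref{eq:update}. All the randomness in the proof is handled by the next lemma.

\begin{lemma}
\label{lem:deviation}
With probability at least $1-\delta/(4J^2)$, we have $W\leq2nR(\sigma)+d$ and, for all $\pi\in\Pi$,
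\begin{subequations}
\begin{align}
R(\pi^{M_j})&\leq V_j(\pi)+4J\tau &&\text{for }1\leq j\leq J+1,\label{eq:dev-risk}\\
F_{j+1}(\pi)-\Delta_j&\leq\Fhat_{j+1}(\pi)\leq F_j(\pi)+\Delta_j &&\text{for }1\leq j\leq J.\label{eq:dev-F}
\end{align}
\end{subequations}
\end{lemma}

\noindent We prove it in Section~\ref{sec:proof-deviation}. Note that the two sides of~\eqref{eq:dev-F} involve different masks. The additional masking absorbs the variance of the importance weights, which is why no variance term appears.

Assume from now on that the event of Lemma~\ref{lem:deviation} holds, so that part (a) is proved. We record two consequences. First,
\begin{equation}
\label{eq:certify}
V_j(\pi)\leq\Vhat_j(\pi)+\Delta_{j-1}\qquad\text{for }1\leq j\leq J+1.
\end{equation}
For $j\geq2$ this is the left side of~\eqref{eq:dev-F}, and for $j=1$ it holds because $V_1\leq1\leq\Delta_0$. Second, we have $F_{j+1}\leq F_j$ and $\avg{1-M_{j+1}}{\pi}=\avg{1-M_j}{\pi}+g_j(\pi)$. Together with the right side of~\eqref{eq:dev-F}, these give
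\begin{equation}
\label{eq:drift}
\max\big\{V_{j+1}(\pi),\ \Vhat_{j+1}(\pi)-\Delta_j\big\}\leq V_j(\pi)+2g_j(\pi)\qquad\text{for }1\leq j\leq J.
\end{equation}

\paragraph{A good policy survives every stage.}
Put $v_j:=\Rstar+12(j-1)\tau$ and $\mu_j:=\min_{\pi}\Vhat_j(\pi)$. We claim that for each $1\leq j\leq J+1$ there is a policy $\pi_j^\circ\in\Pi$ such that
\begin{equation}
\label{eq:invariant}
V_j(\pi_j^\circ)\leq v_j,\qquad
\Vhat_j(\pi_j^\circ)\leq\mu_j+2\Delta_{j-1},\qquad
\mu_j\leq v_j+\Delta_{j-1}.
\end{equation}
The policy $\pi_j^\circ$ is used only in the analysis. It may depend on the data, since all the preceding bounds are uniform over $\Pi$.

For $j=1$, we have $V_1=R$ and $\Vhat_1\equiv0$, so any policy of risk $\Rstar$ will do. Suppose that~\eqref{eq:invariant} holds for some $j\leq J$. The average of $\Vhat_j$ over the list is at least $\mu_j$, so Lemma~\ref{lem:design} gives
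\[
g_j(\pi_j^\circ)\leq\frac{\tau}{\Delta_{j-1}}\big(\Vhat_j(\pi_j^\circ)-\mu_j\big)+4\tau\leq6\tau .
\]
By~\eqref{eq:drift}, it follows that
\[
V_{j+1}(\pi_j^\circ)\leq v_{j+1}\qquad\text{and}\qquad
\mu_{j+1}\leq\Vhat_{j+1}(\pi_j^\circ)\leq v_{j+1}+\Delta_j .
\]
In particular, the third inequality in~\eqref{eq:invariant} holds at $j+1$. For the other two, there are two cases.
\begin{itemize}
\item If $\Vhat_{j+1}(\pi_j^\circ)\leq\mu_{j+1}+2\Delta_j$, keep $\pi_{j+1}^\circ=\pi_j^\circ$.
\item Otherwise $\mu_{j+1}<v_{j+1}-\Delta_j$. Let $\pi_{j+1}^\circ$ be a minimizer of $\Vhat_{j+1}$. The second inequality is then trivial, and~\eqref{eq:certify} gives $V_{j+1}(\pi_{j+1}^\circ)\leq\mu_{j+1}+\Delta_j<v_{j+1}$.
\end{itemize}
This completes the induction. The early errors $\Delta_j$ are large, but they do not accumulate in $v_j$, because we change the policy only when the new one is certified to be good enough.

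\paragraph{Proof of part (b).}
Apply Lemma~\ref{lem:design} to a minimizer of $\Vhat_j$ and drop the nonnegative term $g_j$. This gives $\frac1k\sum_s\Vhat_j(\pi_{j,s})\leq\mu_j+4\Delta_{j-1}$. By~\eqref{eq:dev-risk}, \eqref{eq:certify} and~\eqref{eq:invariant}, the risk of the rule played in stage $j$ is
\[
\frac1k\sum_{s=1}^kR\big(\pi_{j,s}^{M_j}\big)
\leq\mu_j+5\Delta_{j-1}+4J\tau
\leq v_j+6\Delta_{j-1}+4J\tau
\leq\Rstar+16J\tau+\frac{12kd}{2^j}.
\]

\paragraph{Proof of part (c).}
The same three inequalities give
\[
R\big(\widehat\pi^{M_{J+1}}\big)\leq\mu_{J+1}+\Delta_J+4J\tau\leq v_{J+1}+2\Delta_J+4J\tau\leq\Rstar+18J\tau .
\]
This proves the proposition. \qed

\subsubsection{Proof of Lemma~\ref{lem:deviation}}
\label{sec:proof-deviation}

The survey pairs $(x_i',w_i)$ are i.i.d., and $\E w_i=R(\sigma)$. By Lemma~\ref{lem:elementary}(a) with $\eta=1$, the bound on $W$ fails with probability at most $e^{-d}$.

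\paragraph{Proof of the bound~\eqref{eq:dev-risk}.}
Let $(x,w)$ be a fresh survey pair. For any mask $M$ and policy $\pi$,
\[
R(\pi^M)=\E\big[M(x,\pi(x))\,\ell(\pi(x))\big]+\E\big[w\,(1-M(x,\pi(x)))\big].
\]
It therefore suffices to show that
\begin{equation}
\label{eq:fallback}
\E\big[w\,(1-M_j(x,\pi(x)))\big]\leq2\,\avg{1-M_j}{\pi}+\frac{4Jkd}n .
\end{equation}
This is trivial for $j=1$. For $j\geq2$, both $k$ and $M_j$ depend on the survey, so we take a union bound over their possible values.

Fix an integer $k'\geq1$. By~\eqref{eq:count} and~\eqref{eq:update}, when $k=k'$ the mask $M_j$ is a deterministic function of the $(j-1)k'$ policies listed in the earlier stages. As $j$ ranges over $\{2,\dots,J+1\}$ and $\pi$ over $\Pi$, the function $1-M_j(\cdot,\pi(\cdot))$ thus belongs to a nonrandom family of at most $JN^{Jk'+1}\leq JN^{2Jk'}$ functions with values in $[0,1]$. Apply Lemma~\ref{lem:elementary}(b) to each of them, multiplied by $w$, with $\eta=1$ and $u=2Jk'd$. Since $Ne^{-d}\leq1/2$, the probability that~\eqref{eq:fallback} fails for some $j$ and $\pi$ is at most
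\[
\sum_{k'\geq1}J\,\big(Ne^{-d}\big)^{2Jk'}\leq JNe^{-d}.
\]

\paragraph{Proof of the bound~\eqref{eq:dev-F}.}
Condition on everything before the exploration step of stage $j$. Then $k$, $M_j$ and $c_j$ are fixed, and the rounds of that step are i.i.d. Consider one such round, with data $(x,\ell)$, and fix a policy $\pi$. Abbreviate
\[
a=\pi(x),\qquad c=c_j(x,a),\qquad y=M_j(x,a)\,\ell(a)\in[0,1].
\]
By~\eqref{eq:count} and the symmetry of the balls, the conditional probability given $(x,\ell)$ that a proposal is accepted and reveals $a$ equals $c/k$. If $c>0$, then~\eqref{eq:xi} gives
\[
\E\big[e^{\xi(a)}\mid x,\ell\big]=1+\frac yk,
\qquad
\E\big[e^{-\xi(a)}\mid x,\ell\big]=1-\frac ck\cdot\frac y{c+y}\leq1-\frac{M_{j+1}(x,a)\,\ell(a)}k .
\]
If $c=0$, then $\xi(a)=0$ almost surely and $M_{j+1}(x,a)=0$, so both right-hand sides remain upper bounds. Averaging over $(x,\ell)$, we obtain
\[
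\E\, e^{\xi(\pi(x))}\leq e^{F_j(\pi)/k}
\qquad\text{and}\qquad
\E\, e^{-\xi(\pi(x))}\leq e^{-F_{j+1}(\pi)/k}.
\]
By independence and Markov's inequality, each of the two bounds
\[
\frac{2^jF_{j+1}(\pi)}k-d\leq\sum_t\xi_t(\pi(x_t))\leq\frac{2^jF_j(\pi)}k+d
\]
fails with probability at most $e^{-d}$. Multiplying by $k/2^j$ gives~\eqref{eq:dev-F}. A union bound over $j$ and $\pi$ costs $2JNe^{-d}$.

The three failure probabilities sum to at most $4JNe^{-d}=\delta/(4J^2)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{sec:proof-lower}

\paragraph{Constructing the instances.}
Let $\cX=\{0,1,\dots,m\}$, and give each nonzero context probability $p=L/(mT)$. All losses vanish in context $0$. For $\theta\in\cA^m$, let $\pi_\theta$ play $\theta_i$ in context $i\geq1$ and a fixed action in context $0$. There are $K^m\leq N$ such policies.

Put $\epsilon=\frac18\sqrt{Km/L}\leq\frac18$. In instance $\theta$, the losses in context $i\geq1$ are independent Bernoulli variables, with mean $\frac12-\epsilon$ for action $\theta_i$ and mean $\frac12$ for the others. Then $\pi_\theta$ is optimal and $T\Rstar\leq L/2$.

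\paragraph{Changing the measure.}
Fix $i$ and the coordinates of $\theta$ other than $\theta_i$. Let $\E_a$ refer to the instance with $\theta_i=a$, and $\E_0$ to the instance in which all means in context $i$ equal $\frac12$. Let $T_a$ count the rounds in which context $i$ occurs and $a$ is played, so that $\sum_a\E_0T_a=L/m$. By the chain rule, the Kullback--Leibler divergence of the law of the observations under $\E_0$ from that under $\E_a$ is
\[
-\tfrac12\log(1-4\epsilon^2)\,\E_0T_a\leq4\epsilon^2\,\E_0T_a .
\]
Let $f_t(a)$ be the conditional probability, given the past, of playing $a$ in round $t$ if $x_t=i$. Since $\sum_af_t(a)=1$, the inequalities of Pinsker and Jensen give
\[
\frac1K\sum_a\E_af_t(a)\leq\frac1K+\sqrt{\frac{2\epsilon^2L}{mK}}\leq\frac34 .
\]
Thus, for uniformly random $\theta$, each nonzero context contributes at least $p\epsilon/4$ to the expected excess risk in each round. Since $\E\Lstar\leq T\Rstar$, the expected regret for some $\theta$ is at least $Tmp\epsilon/4=\sqrt{KmL}/32$. \qed

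\subsection{Proof of Proposition~\ref{prop:cover}}
\label{sec:proof-cover}

We drop the subscript $x$.

\paragraph{Proof of part (a).}
Start from the support of $P$. Among the remaining actions, choose $a^\circ$ with the smallest value of $P(\ball(a^\circ))$, and remove all remaining actions in $\ball(a^\circ)$. Each removed action $a$ has $P(\ball(a))\geq P(\ball(a^\circ))$, and their total mass is at most $P(\ball(a^\circ))$. They therefore contribute at most $1$ to the sum. Repeat until no action remains. None of the chosen actions lies in the ball of another, so there are at most $\alpha$ steps.

\paragraph{Proof of part (b).}
For $u\geq1$, let $I_u=\{s:1+c_s\leq u,\ m_s>0\}$ and $S_u=\sum_{s\in I_u}m_s$. Let $P$ be the measure obtained by placing mass $m_s$ at $a_s$ for each $s\in I_u$. By the symmetry of the balls,
\[
\sum_{s\in I_u}m_sP(\ball(a_s))\leq\sum_{s\in I_u}m_s(m_s+2c_s)\leq2uS_u .
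\]
The Cauchy--Schwarz inequality and part (a) now give
\[
S_u^2\leq\Big(\sum_{s\in I_u}\frac{m_s}{P(\ball(a_s))}\Big)\Big(\sum_{s\in I_u}m_sP(\ball(a_s))\Big)\leq2\alpha uS_u .
\]
Hence $S_u\leq\min\{2\alpha u,k\}$. Since $1/(1+c_s)=\int_{1+c_s}^\infty u^{-2}\ud u$, we conclude that
\[
\sum_{s=1}^k\frac{m_s}{1+c_s}=\int_1^\infty\frac{S_u}{u^2}\ud u
\leq\int_1^U\frac{2\alpha}u\ud u+\int_U^\infty\frac k{u^2}\ud u=2\alpha\log U+\frac kU ,
\]
as claimed. \qed

\subsection{Proof of Lemma~\ref{lem:design}}
\label{sec:proof-design}

Write $\lambda=2^{j-1-J}$ and $g_{j,s}(\pi)=\avg{M_j/(1+c_{j,s})}{\pi}$. The counts increase with $s$, so $g_{j,s}(\pi)\geq g_j(\pi)$. By the choice~\eqref{eq:greedy}, for every $s$ and $\pi$,
\[
\lambda\Vhat_j(\pi_{j,s})-g_{j,s}(\pi_{j,s})\leq\lambda\Vhat_j(\pi)-g_{j,s}(\pi)\leq\lambda\Vhat_j(\pi)-g_j(\pi).
\]
After averaging over $s$, it remains to show that $\frac1k\sum_sg_{j,s}(\pi_{j,s})\leq4kd/n$.

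At each survey context $x_i'$, apply Proposition~\ref{prop:cover}(b) with $a_s=\pi_{j,s}(x_i')$, $m_s=M_j(x_i',a_s)$ and $U=n$. Since $k\leq1+\sqrt{\alpha Jn}\leq2\alpha n$, the resulting bound is at most $2\alpha J\log2+2\alpha\leq4\alpha J$. Multiplying by $w_i/(nk)$ and summing over $i$ gives
\[
\frac1k\sum_{s=1}^kg_{j,s}(\pi_{j,s})\leq\frac{4\alpha JW}{nk}\leq\frac{4kd}n ,
\]
where the last step uses $k^2\geq\alpha JW/d$. \qed

\section{Discussion}
\label{sec:discussion}

We have shown that a minimization oracle suffices for near-optimal first-order regret in i.i.d.\ contextual bandits, for any finite policy class and any distribution. The proof uses a similarity measure, analogous to one in the theory of covariate shift, in two ways. It is the price of reverting to a fallback rule where coverage is poor, and it can be made small for all competitive policies by a greedy sequence of oracle calls. Weighting it by the loss of the fallback rule makes this price proportional to the risk of that rule.

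Several questions are not answered here. We do not know whether the powers of $\log T$ in Theorem~\ref{thm:upper} can be removed; most of them come from running $J$ stages within epoch $J$. Our argument also uses the independence and stationarity of the losses, and so does not cover i.i.d.\ contexts with adversarial losses. Finally, Proposition~\ref{prop:cover}(b) relies on the symmetry of the balls, and directed feedback graphs would require a different design step.

\appendix

\section{Elementary bound for bounded variables}

\begin{lemma}
\label{lem:elementary}
Let $Z_1,\dots,Z_n$ be an adapted sequence with values in $[0,1]$, and let $\bar Z_i$ be the conditional mean of $Z_i$ given the past. For fixed $\eta\in(0,1]$ and $u>0$, each of the following holds with probability at least $1-e^{-u}$:
\[
\text{\upshape(a)}\quad\sum_iZ_i\leq(1+\eta)\sum_i\bar Z_i+\frac u\eta;
\qquad\qquad
\text{\upshape(b)}\quad\sum_iZ_i\geq\Big(1-\frac\eta2\Big)\sum_i\bar Z_i-\frac u\eta .
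\]
\end{lemma}

\begin{proof}
For $y\in[0,1]$, we have $e^{\eta y}\leq1+\eta(1+\eta)y$ and $e^{-\eta y}\leq1-\eta(1-\eta/2)y$. Consequently, the variables
\[
\exp\Big(\eta\sum_i\big(Z_i-(1+\eta)\bar Z_i\big)\Big)
\qquad\text{and}\qquad
\exp\Big(\eta\sum_i\big((1-\eta/2)\bar Z_i-Z_i\big)\Big)
\]
have mean at most one. Both claims follow from Markov's inequality.
\end{proof}

\end{document}
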